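\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\es}{\mathbb S^1_\ell}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
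\newcommand{\cT}{\mathcal T}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short construction of knotted vortex tubes]{A short construction of knotted vortex tubes\\ in steady Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enciso and Peralta-Salas that any finite collection of disjoint thin tubes in $\RR^3$ is, up to a $C^m$-small diffeomorphism, a set of vortex tubes of a Beltrami field decaying at infinity. All the conclusions are recovered, including the positive-measure set of invariant tori, the periodic vortex lines between them and the periodic core. The idea is to take the Beltrami constant of the order of the inverse thickness. The field is then modeled on Lundquist's explicit solution, which twists at leading order whatever the shape of the tubes.
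\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A steady flow of an ideal fluid in $\RR^3$ is a solution of the equations
\[
(u\cdot\nabla)u=-\nabla P\,,\qquad \Div u=0\,.
\]
The integral curves of $\curl u$ are its {\em vortex lines}, and a solid torus whose boundary consists of vortex lines is a {\em vortex tube}. Every {\em Beltrami field}, that is, every solution of
\[
\curl u=\la u
\]
with a constant $\la\neq0$, is a steady flow with $P=-\frac12|u|^2$, and its vortex lines are its own trajectories.

The question of whether a steady flow can contain thin knotted and linked vortex tubes goes back to Kelvin~\cite{Kelvin}. Enciso and Peralta-Salas first realized arbitrary links as vortex lines of Beltrami fields~\cite{Annals}, and then answered Kelvin's question in~\cite{EP}. Their theorem is the starting point for the construction of knotted tubes on the torus and the sphere~\cite{EPT} and in random Beltrami fields~\cite{EPR}. Its proof was refined in~\cite{ELP}, on the basis of the same thin-tube estimates, to place hyperbolic orbits inside the tubes. Recently, knotted steady flows with nested invariant tori and nonconstant Bernoulli function have been obtained by a Nash--Moser method~\cite{EPP}; these are defined in a bounded domain selected by the construction.

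The purpose of this paper is to give a short, independent proof of the main theorem of~\cite{EP}. Curves are smooth and embedded, diffeomorphisms are smooth, and
\[
\cT_\ep(\ga):=\{x\in\RR^3:\dist(x,\ga)<\ep\}
\]
is the tube of thickness $\ep$ around a closed curve $\ga$. The following is \cite[Theorem~1.1]{EP}, with the quantifiers written as in \cite[Remark~9.1]{EP}.

\begin{theorem}\label{T.main}
Fix pairwise disjoint closed curves $\ga_1,\dots,\ga_N$ in $\RR^3$, an integer $m\geq1$ and $\de>0$. For every sufficiently small $\ep>0$ there are a Beltrami field $u$ on $\RR^3$, with $|D^ju(x)|<C_j/|x|$ for all $j$, and a diffeomorphism $\Phi$ of $\RR^3$, with $\|\Phi-\id\|_{C^m(\RR^3)}<\de$, such that each $\Phi[\cT_\ep(\ga_i)]$ is a vortex tube of $u$. Moreover:
\begin{enumerate}
\item[(i)] The tube contains uncountably many nested invariant tori, on each of which $u$ is ergodic.
\item[(ii)] These tori fill a set of positive Lebesgue measure in any neighborhood of the boundary of the tube.
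\item[(iii)] Infinitely many closed vortex lines lie between any two of these tori.
\item[(iv)] The curve $\Phi(\ga_i)$ is a periodic vortex line.
\end{enumerate}
\end{theorem}

Besides textbook facts about linear equations, the proof uses two classical results on area-preserving maps: the KAM theorem for perturbations of the shear $(\al,p)\mapsto(\al+p,p)$ and the Poincar\'e--Birkhoff theorem. No result of~\cite{EP} is used.

Section~\ref{S.strategy} explains the argument and compares it with the original one. Section~\ref{S.tubes} sets up coordinates, Section~\ref{S.formal} solves the Beltrami equation in formal power series, and Section~\ref{S.KAM} studies the trajectories of any field that is asymptotic to this series. In Section~\ref{S.approx} we show that some decaying Beltrami field is asymptotic to it. The theorem is proved in Section~\ref{S.main}.

\section{Strategy of the proof}\label{S.strategy}

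We keep the general plan of~\cite{Annals,EP}: build a field in the tubes, show that its invariant sets are robust, and approximate it by a global solution. What changes is the size of $\la$.

In~\cite{EP} one takes $\la=\ep^3$, so the field is close to the harmonic field of the tube. Its return map is a rigid rotation to leading order. The twist required by KAM theory appears only at order $\ep^2$, with a coefficient that depends on the curve and may vanish. Detecting it takes sharp estimates for boundary value problems in thin domains, a second order computation of the trajectories and a genericity argument.

We take instead
\[
\la=\mu/\ep\,,
\]
with $\mu$ of order one. Magnified by a factor $1/\ep$, the tube looks like a straight cylinder of unit radius. There the equation $\curl u=\mu u$ has Lundquist's solution~\cite{Lundquist}
\begin{equation}\label{Lundquist}
J_1(\mu r)\,e_\te+J_0(\mu r)\,e_3\,,
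\end{equation}
where $J_n$ are the Bessel functions. Its trajectories are helices whose pitch varies with the radius $r$, so the twist is present from the start. The proof has three stages.

\medskip
\noindent{\bf Stage 1: A formal solution.} We extend~\eqref{Lundquist} to a power series in $\ep$ that solves the Beltrami equation in the curved tube and is tangent to its boundary. Each term comes from a Dirichlet problem on the unit disk, in which $\ep$ does not appear. Expansions of this kind are familiar in plasma physics: see~\cite{MT} for the first correction when the core is a circle, and~\cite{JSL} for expansions around a general curve.

\medskip
\noindent{\bf Stage 2: The trajectories.} Trajectories turn quickly around the core and drift slowly along it. By classical averaging (cf.~\cite{Kruskal}), the flow on the boundary can be straightened to any order with no small divisors. A suitable iterate of the return map to $\{\te=0\}$ is then close to the standard shear in a very thin layer. (KAM theory is also applied to an iterated return map in~\cite{ELP}.) The periodic core comes from the contraction principle.

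\medskip
\noindent{\bf Stage 3: A global solution.} A truncation of the series solves the equation up to a high power of $\ep$. We remove the error by convolution with the fundamental solution of the Helmholtz equation, imposing no boundary condition, and then apply a Runge-type lemma.

\medskip
One point determines the choice of $\mu$. The periodic line is displaced from the center of the tube by an amount of order $\ep^2$, known as the Shafranov shift~\cite{Shafranov}. A diffeomorphism that produces this displacement while almost fixing the boundary cannot in general be $C^2$-small. In \cite[Section~7.4]{EP} the diffeomorphism that moves the core is estimated in coordinates where the tube has unit thickness. To get the bound in the Euclidean norm, as the statement requires, we observe that the shift is proportional to $J_2(\mu)$ and take $\mu$ near a zero of $J_2$.

\section{Geometry of thin tubes}\label{S.tubes}

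Let $\ga:\es\to\RR^3$, with $\es:=\RR/\ell\ZZ$, be a closed curve parametrized by arc length $s$. Complete $e_3:=\ga'$ to a periodic, positively oriented orthonormal frame $(e_1,e_2,e_3)$. After rotating $(e_1,e_2)$ by a suitable periodic angle, $\tau:=e_1'\cdot e_2$ is constant. Thus
\[
e_1'=\tau e_2-\ka_1e_3\,,\qquad e_2'=-\tau e_1-\ka_2e_3\,,\qquad e_3'=\ka_1e_1+\ka_2e_2
\]
for some $\ka=(\ka_1,\ka_2):\es\to\RR^2$, which is allowed to vanish. Much as in~\cite{EP}, we parametrize the closed tube by
\[
(s,y)\in\es\times\DD\ \mapsto\ \ga(s)+\ep y_1e_1(s)+\ep y_2e_2(s)\,,
\]
where $\DD$ is the closed unit disk. Polar coordinates in $\DD$ are denoted by $(r,\te)$, with unit vectors $e_r,e_\te$. Normal vectors are identified with elements of $\RR^2$ through $(e_1,e_2)$. We put $(a,b)^\perp:=(-b,a)$ and
\[
B:=1-\ep\,\ka\cdot y\,,\qquad D:=\pd_s-\tau\,\pd_\te\,.
\]
The volume element is $\ep^2B\,ds\,dy$, and the derivatives in the directions $e_1,e_2,e_3$ are $\ep^{-1}\pd_1$, $\ep^{-1}\pd_2$ and $B^{-1}D$.

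We write a field $u=v^1e_1+v^2e_2+we_3$ as a pair $(v,w)$. In Sections~\ref{S.tubes}--\ref{S.KAM}, $\nabla$, $\De$ and $\rot v:=\pd_1v^2-\pd_2v^1$ act in the variables $y$. As a derivation,
\begin{equation}\label{derivation}
\ep u=v\cdot\nabla+\ep B^{-1}w\,D\,.
\end{equation}
Next, $\ep\curl u=e_1\times\pd_1u+e_2\times\pd_2u+\ep B^{-1}e_3\times Du$. The normal part of $Du$ is $Lv+w\ka$, where $Lv:=Dv+\tau v^\perp$. Since $\nabla B=-\ep\ka$, we get
\begin{equation}\label{curl}
\ep\curl(v,w)=\Big(B^{-1}\big[\ep Lv-\nabla(Bw)\big]^\perp,\ \rot v\Big)\,.
\end{equation}
In polar components the operator $L$ is simply
\begin{equation}\label{L}
L(a\,e_r+b\,e_\te)=(Da)\,e_r+(Db)\,e_\te\,.
\end{equation}

\section{Formal Beltrami fields in thin tubes}\label{S.formal}

We first fix the range of $\mu$. Using the identity $J_0(t)+J_2(t)=2J_1(t)/t$, define
\[
q(r):=\frac{rJ_0(\mu r)}{J_1(\mu r)}=\frac2\mu-\frac{rJ_2(\mu r)}{J_1(\mu r)}\,,\qquad \be:=\frac{J_2(\mu)}{4J_1(\mu)}\,.
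\]
Let $\mu_*\approx5.14$ be the first positive zero of $J_2$. As $J_1(\mu_*)=J_2'(\mu_*)\neq0$, for $\mu=\mu_*$ we have $q(1)=2/\mu_*$, $q'(1)=-\mu_*$ and $\be=0$. The Dirichlet spectrum of the disk is discrete. Hence any neighborhood of $\mu_*$ contains a compact interval $I\subset[5,6]$ of positive length such that, for all $\mu\in I$, the number $\mu^2$ is not a Dirichlet eigenvalue of $\DD$ and
\begin{equation}\label{condI}
J_1(\mu)\neq0\,,\qquad q(1)>0\,,\qquad q'(1)<0\,.
\end{equation}
We fix such an interval, noting that $\max_I|\be|$ can be made as small as we please. Constants may depend on $I$, but not on $\mu\in I$ or on $\ep$.

By~\eqref{curl}, the series $\sum_{n\geq0}\ep^n(v_n,w_n)$ formally solves $\ep\curl u=\mu u$ if
\begin{equation}\label{rec}
\mu v_n=(f_n-\nabla w_n)^\perp\,,\qquad \mu w_n=\rot v_n\,,
\end{equation}
where $f_0:=0$ and
\[
f_{n+1}:=Lv_n+\nabla\big((\ka\cdot y)\,w_n\big)-\mu(\ka\cdot y)\,v_n^\perp\,.
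\]
More precisely, if~\eqref{rec} holds, then the partial sums $U_M:=\sum_{n=0}^M\ep^n(v_n,w_n)$ satisfy
\begin{equation}\label{error}
\curl U_M-\frac\mu\ep\,U_M=\ep^M\big(B^{-1}f_{M+1}^\perp,\,0\big)\,.
\end{equation}

\begin{proposition}\label{P.formal}
The equations~\eqref{rec} have solutions $(v_n,w_n)$, smooth in $(s,y,\mu)\in\es\times\DD\times I$, with $v_n\cdot e_r=0$ on $\{r=1\}$ and
\[
v_0=J_1(\mu r)\,e_\te\,,\qquad w_0=J_0(\mu r)\,.
\]
Moreover, $v_1$ is even in $y$, $w_1$ is odd in $y$, and $v_1(s,0)=\be\,\ka(s)^\perp$.
\end{proposition}

\begin{proof}
Define $v_n$ by the first equation in~\eqref{rec}. The second equation and the tangency condition then become
\begin{equation}\label{cell}
(\De+\mu^2)w_n=\nabla\cdot f_n\ \text{ in }\DD\,,\qquad \pd_\te w_n=f_n\cdot e_\te\ \text{ on }\pd\DD\,.
\end{equation}
We solve this by induction, requiring also that the circulation $\int_{\pd\DD}v_n\cdot e_\te\,d\te$ be independent of $s$. The pair $(v_0,w_0)$ is a solution with circulation $2\pi J_1(\mu)$.

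Suppose that $(v_n,w_n)$ has been found. Gradients have no circulation, and $v_n^\perp\cdot e_\te=v_n\cdot e_r=0$ on $\pd\DD$. So, by~\eqref{L},
\[
\int_{\pd\DD}f_{n+1}\cdot e_\te\,d\te=\int_{\pd\DD}D(v_n\cdot e_\te)\,d\te=\pd_s\int_{\pd\DD}v_n\cdot e_\te\,d\te=0\,.
\]
Therefore $f_{n+1}\cdot e_\te$ has a periodic primitive of zero mean on $\pd\DD$. We take it as the Dirichlet datum of $w_{n+1}$. This Dirichlet problem has a unique solution, which is smooth in $y$ and in the parameters $(s,\mu)$. Since $J_1(\mu)\neq0$, adding a multiple $c(s,\mu)\,(v_0,w_0)$ makes the circulation of $v_{n+1}$ zero. This closes the induction.

For $n=1$, the relations $Lv_0=0$ and $\mu v_0^\perp=\nabla w_0$ give $f_1=w_0\ka$, and
\[
w_1=\frac{\ka\cdot y}2\bigg(J_0(\mu r)+J_0(\mu)\,\frac{J_1(\mu r)}{rJ_1(\mu)}\bigg)\,.
\]
Indeed, the first summand solves the equation in~\eqref{cell}, the second solves the homogeneous equation, and the boundary value is $J_0(\mu)\,\ka\cdot y$. This function is odd, so $v_1$ is even and has zero circulation. Finally,
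\[
v_1(s,0)=\frac1{2\mu}\bigg(1-\frac{\mu J_0(\mu)}{2J_1(\mu)}\bigg)\ka^\perp=\be\,\ka^\perp\,.\qedhere
\]
\end{proof}

\section{A KAM theorem for fields with large $\la$}\label{S.KAM}

We write $g=\cO(\ep^n)$ if, for each $k$, one has $\|g\|_{C^k}\leq C_k\ep^n$ for all small $\ep$ and all $\mu\in I$. Here derivatives are taken in $(s,y)$, or in the coordinates that replace them below, and not in the Euclidean coordinates.

\begin{definition}
A family $u=u_{\ep,\mu}$ of smooth divergence-free fields on $\overline{\cT_\ep(\ga)}$, indexed by small $\ep>0$ and $\mu\in I$, is {\em admissible} if its components satisfy $(v,w)=U_M+\cO(\ep^{M+1})$ for every $M$. No continuity in $(\ep,\mu)$ is assumed.
\end{definition}

In this section $u$ is admissible, $m\geq1$ is fixed and $\ep$ is small.

\subsection{Coordinates near the boundary}

Fix a collar $r_0\leq r\leq1$ on which $J_1(\mu r)\neq0$ for all $\mu\in I$. By~\eqref{derivation}, the coefficient $u^\te$ of $\pd_\te$ in $u$ satisfies $\ep u^\te=J_1(\mu r)/r+\cO(\ep)$. So in the collar $u$ has the same unparametrized trajectories as $X:=u/u^\te$, and
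\[
X\te=1\,,\qquad Xs=\ep q(r)+\cO(\ep^2)\,.
\]

\begin{lemma}\label{L.coord}
Let $M\geq2$ and $c:=-q'(1)>0$. There are coordinates $(\al,\rho,\te)$ near the boundary, where $\al=\al(s,\te)=s+\cO(\ep)\in\es$, $\rho$ ranges over a fixed interval $[0,\rho_0]$ and $1-r=\rho\,\cO(1)$, in which $X=\pd_\te+A\,\pd_\al+R\,\pd_\rho$ with
\begin{equation}\label{AR}
\begin{aligned}
A&=\om+c\,\ep\rho+\rho\,\cO(\ep^2)+\rho^2\,\cO(\ep)+\cO(\ep^M)\,,\\
R&=\rho^2\,\cO(\ep^2)+\cO(\ep^M)
\end{aligned}
\end{equation}
for a constant $\om=\cO(\ep)$. Furthermore,
\begin{equation}\label{flux}
\pd_\al A+\pd_\rho R=0\,,\qquad \iint_{\{\rho=0\}}R\,d\al\,d\te=0\,.
\end{equation}
\end{lemma}

\begin{proof}
We first find $\al(s,\te)$ and $\om$, polynomial in $\ep$, such that
\begin{equation}\label{straight}
X\al=\om+\cO(\ep^M)\quad\text{on }\{r=1\}\,.
\end{equation}
Note that $X\al=\pd_\te\al+(Xs)\,\pd_s\al$ has an asymptotic expansion in powers of $\ep$. Start from $\al=s$ and $\om=\ep q(1)$, and suppose that on $\{r=1\}$
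\[
X\al=\om+\ep^nb(s,\te)+\cO(\ep^{n+1})
\]
for some $n\geq2$. Averaging first in $\te$ and then in $s$, and using that $q(1)\neq0$, we can write
\[
b=\bar b+q(1)\,g_1'(s)+\pd_\te g_2(s,\te)
\]
with $\bar b$ constant and $g_1,g_2$ periodic. Replacing $\al$ by $\al-\ep^{n-1}g_1-\ep^ng_2$ and $\om$ by $\om+\ep^n\bar b$ reduces the error to $\cO(\ep^{n+1})$. Finitely many steps give~\eqref{straight}. By construction $\pd_s\al=1+\cO(\ep)$ and $\pd_\te\al=\cO(\ep^2)$, so in the whole collar
\[
A:=X\al=\ep q(r)+\cO(\ep^2)\,.
\]

Since $\Div u=0$, the field $X$ preserves $u^\te$ times the Euclidean volume. This is a constant multiple of $\si\,dr\,d\al\,d\te$, where
\[
\si:=\frac{\ep u^\te Br}{J_1(\mu)\,\pd_s\al}=\frac{J_1(\mu r)}{J_1(\mu)}+\cO(\ep)>0\,.
\]
Set $\rho:=\int_r^1\si\,dr$, integrating at fixed $(\al,\te)$, and $R:=X\rho$. Then $X$ preserves $d\rho\,d\al\,d\te$, which is the first identity in~\eqref{flux}. The second one says that $u$ has zero flux through $\pd\cT_\ep(\ga)$, and holds by the divergence theorem.

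Inverting the definition of $\rho$ gives $1-r=\rho\,\cO(1)$ and $r=r_*(\rho)+\cO(\ep)$, where $r_*$ does not depend on $\ep$, $r_*(0)=1$ and $r_*'(0)=-1$. Hence
\[
A=\ep q(r_*(\rho))+\cO(\ep^2)\,.
\]
The formula for $A$ follows from~\eqref{straight} and Taylor's formula in $\rho$. On $\{\rho=0\}$ we have $R=-\si Xr=\cO(\ep^M)$, because every $v_n$ is tangent to the boundary, and $\pd_\rho R=-\pd_\al A=\cO(\ep^M)$ by~\eqref{straight}. As $\pd_\rho^2R=-\pd_\rho\pd_\al A=\cO(\ep^2)$ everywhere, Taylor's formula also gives the expression for $R$.
\end{proof}

\subsection{Invariant tori}

Let us state the two classical results that we need. An embedding $F:\es\times[-1,1]\to\es\times\RR$, homotopic to the inclusion, is {\em exact} if the form $F^*(p\,d\al)-p\,d\al$ is exact, where $(\al,p)$ are the coordinates. Such a map preserves area. It also cannot send a noncontractible simple closed curve to a disjoint one, because the two curves would bound an annulus of zero area.

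\begin{theorem}[KAM theorem \cite{Moser,Poschel,Shang}]\label{T.classical}
There is a compact set $\cC\subset(-\frac12,\frac12)$ of positive measure, with $\nu/\ell$ Diophantine for all $\nu\in\cC$, such that the following holds. Let $\eta>0$, and let $F$ be a smooth exact embedding of $\es\times[-1,1]$ that is sufficiently close in the $C^\infty$ topology to $(\al,p)\mapsto(\al+p,p)$. Then there is a smooth embedding $\Psi$ of $\es\times[-\frac12,\frac12]$ with $\|\Psi-\id\|_{C^m}<\eta$ and
\[
F(\Psi(\al,\nu))=\Psi(\al+\nu,\nu)\qquad\text{for all }\al\in\es,\ \nu\in\cC\,.
\]
\end{theorem}

This is Moser's twist theorem in the form due to P\"oschel; the version for maps is in~\cite{Shang}, and \cite{BS} is a survey.

\begin{theorem}[Poincar\'e--Birkhoff \cite{Birkhoff,BN}]\label{T.PB}
Consider an area-preserving diffeomorphism of a closed annulus, isotopic to the identity. If a lift has different rotation numbers on the two boundary circles, then every rational number strictly between them is the rotation number of a periodic point. (Rotation numbers are measured in full turns.)
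\end{theorem}

\begin{theorem}\label{T.KAM}
For small $\ep$ and all $\mu\in I$, the field $u$ has smooth invariant tori
\[
\Si_\nu=\{r=1-\ep^m\zeta_\nu(s,\te)\}\,,\qquad\nu\in\cC\,,
\]
where $\zeta_\nu>0$ is continuous and strictly increasing in $\nu$ and $\|\zeta_\nu\|_{C^m}\leq C$. The field is ergodic on each of them and has infinitely many closed trajectories between any two. If $E\subset\cC$ has positive measure, then so does $\bigcup_{\nu\in E}\Si_\nu$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L.coord} with $M=2m+2$, use $\te$ as time, and let $\Pi$ be the time-$2\pi$ map from $\{\te=0\}$ to itself. If $\Ga(\te)$ is a noncontractible simple closed curve transported by the flow, then
\[
\frac d{d\te}\int_{\Ga(\te)}\rho\,d\al=\int_{\Ga(\te)}(R\,d\al-A\,d\rho)=\int_0^\ell R(\al,0,\te)\,d\al\,,
\]
because $R\,d\al-A\,d\rho$ is closed for each $\te$. Thus~\eqref{flux} shows that $\Pi$ preserves both $d\rho\wedge d\al$ and the integral of $\rho\,d\al$, so it is exact.

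Put $h:=c\,\ep^{m+1}$ and $n:=\lceil1/(2\pi h)\rceil$, so that $1\leq2\pi nh\leq1+2\pi h$. We can then choose $p_0\in[3,3+\ell]$ such that $\bar\om:=\om+hp_0$ satisfies $2\pi n\bar\om\in\ell\ZZ$. Substitute $\rho=\ep^m(p_0+p)$, with $|p|\leq2$; this does not affect exactness. By~\eqref{AR}, the trajectories solve
\begin{equation}\label{ODE}
\frac{d\al}{d\te}=\bar\om+h\big(p+\cO(\ep)\big)\,,\qquad\frac{dp}{d\te}=h\,\cO(\ep)\,.
\end{equation}
In terms of $\bar\al:=\al-\bar\om\te$ and $t:=h\te$, this is the system $d\bar\al/dt=p$, $dp/dt=0$, plus terms whose $C^k$ norms in $(\bar\al,p)$ are at most $C_k\ep$, uniformly in $t$. At $\te=2\pi n$ we have $\bar\al=\al$ in $\es$ and $t=1+\cO(\ep)$. Gronwall's inequality, applied to the system and its variational equations, yields
\[
\Pi^n(\al,p)=(\al+p,p)+\cO(\ep)\qquad\text{on }\es\times[-1,1]\,.
\]
So Theorem~\ref{T.classical} applies to $F=\Pi^n$, with a small fixed $\eta$. It gives curves $\Ga_\nu:=\Psi(\es\times\{\nu\})$, $\nu\in\cC$, on which $\Pi^n$ is conjugate to an irrational rotation.

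These curves are invariant under $\Pi$ itself. Indeed, $\Pi(\Ga_\nu)\cap\Ga_\nu$ is nonempty by exactness, closed and $\Pi^n$-invariant, so it is all of $\Ga_\nu$. Both curves being embedded circles, $\Pi(\Ga_\nu)=\Ga_\nu$. A circle homeomorphism that commutes with an irrational rotation is a rotation, so $\Pi|_{\Ga_\nu}$ is also smoothly conjugate to a rotation, necessarily irrational. Hence the trajectories through $\Ga_\nu$ form an invariant torus $\Si_\nu$ on which $u$ is a time change of an irrational linear flow. In particular, $u$ is uniquely ergodic there.

The right-hand sides of~\eqref{ODE} are $\cO(\ep)$, so for $0\leq\te\leq2\pi$ the flow differs from the identity by $\cO(\ep)$ as a function of $(\al,p,\te)$. Since $\|\Psi-\id\|_{C^m}<\eta$, the torus $\Si_\nu$ is a graph $p=\psi_\nu(\al,\te)$, with $\psi_\nu$ bounded in $C^m$, and continuous and strictly increasing in $\nu$. Returning to the coordinates $(s,r,\te)$ gives the functions $\zeta_\nu$. The claim about the measure holds because $\Psi$ and the flow maps are diffeomorphisms.

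Finally, for $\nu\neq\nu'$ the map $\Pi^n$ preserves the annulus between $\Ga_\nu$ and $\Ga_{\nu'}$, with boundary rotation numbers $\nu/\ell$ and $\nu'/\ell$. By Theorem~\ref{T.PB} it has infinitely many periodic points there. Each lies on a closed trajectory, and a closed trajectory contains only finitely many of them.
\end{proof}

\subsection{The periodic core}

\begin{proposition}\label{P.core}
Fix $a>0$ and put $\Om:=\mu/(2\ep)-\tau$. For small $\ep$ and all $\mu\in I$ such that $\dist(\Om\ell,\pi\ZZ)\geq a$, the field $u$ has a periodic trajectory $y=\ep z(s)$, where $z:\es\to\RR^2$ is smooth and
\[
\Big\|z+\frac{2\be}\mu\,\ka\Big\|_{C^m}\leq C\ep\,.
\]
\end{proposition}

\begin{proof}
In a fixed neighborhood of $\{y=0\}$ we have $w>0$, so we can use $s$ as time. By~\eqref{derivation},
\[
y'=\frac V\ep-\tau y^\perp\,,\qquad V:=\frac{Bv}w=V_0+\ep V_1+\ep^2V_2+\cO(\ep^3)\,.
\]
By Proposition~\ref{P.formal}, $V_0=v_0/w_0$ is odd in $y$, with linear part $\frac\mu2y^\perp$, while
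\[
V_1=\frac{v_1}{w_0}-\Big(\ka\cdot y+\frac{w_1}{w_0}\Big)V_0
\]
is even in $y$ and equals $\be\ka^\perp$ at $y=0$. Identify $\RR^2$ with $\CC$, so that $z^\perp=\I z$, and set $y=\ep z$. For bounded $z$ the equation becomes
\[
z'=\I\Om z+\frac{\I\be\ka}\ep+V_2(s,0)+\cO(\ep)\,.
\]
Substitute $z=z_0+\ep z_1+\xi$, where
\[
z_0:=-\frac{2\be}\mu\,\ka\,,\qquad z_1:=\frac2{\I\mu}\big(z_0'+\I\tau z_0-V_2(s,0)\big)\,.
\]
This leaves
\begin{equation}\label{xi}
\xi'=\I\Om\xi+g(s,\xi)\,,
\end{equation}
with $g=\cO(\ep)$ for $|\xi|\leq1$. The $\ell$-periodic solutions of~\eqref{xi} are the solutions of
\[
\xi(s)=\frac1{1-\e^{\I\Om\ell}}\int_0^\ell\e^{\I\Om t}\,g\big(s-t,\xi(s-t)\big)\,dt\,.
\]
The kernel is bounded in terms of $a$ alone, and convolution commutes with $\pd_s$. So for small $\ep$ the right-hand side is a contraction of the closed unit ball of $C^m(\es,\CC)$, with image in a ball of radius $C\ep$. Its fixed point is smooth by~\eqref{xi}.
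\end{proof}

\section{Approximation by Beltrami fields with decay}\label{S.approx}

We now show that there is an admissible family of global Beltrami fields. In this section differential operators are Euclidean, and $\|\cdot\|_{C^k(K)}$ is the supremum over $K$ of the Euclidean derivatives of order at most $k$.

For $\la>0$, let $\cH$ be the space of finite real linear combinations of translates of $\sin(\la|x|)/|x|$. Its elements solve $(\De+\la^2)H=0$ in $\RR^3$ and satisfy $|D^jH(x)|<C_j/|x|$. The next lemma is a form of the known density of Herglotz waves (cf.~\cite{Weck}). As in \cite[Section~8]{EP}, the proof is by duality.

\begin{lemma}\label{L.Runge}
Let $K\subset\RR^3$ be a compact set with connected complement. Let $W\in C^\infty(\RR^3)$ be a real function such that $(\De+\la^2)W$ vanishes on $K$ together with all its derivatives. Then, for every $k$, $W$ is a limit of elements of $\cH$ in the seminorm $\|\cdot\|_{C^k(K)}$.
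\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that a distribution $T$ supported in $K$ that annihilates $\cH$ also annihilates $W$. Consider the fundamental solutions $G_\pm(x):=-\e^{\pm\I\la|x|}/(4\pi|x|)$ of $\De+\la^2$. Their difference is a multiple of $\sin(\la|x|)/|x|$, so
\[
S:=G_+*T=G_-*T\,.
\]
Thus $S$ satisfies both radiation conditions $(\pd_{|x|}\mp\I\la)S=O(|x|^{-2})$ at infinity. Subtracting them gives $S=O(|x|^{-2})$.

Rellich's lemma \cite[Chapter~2]{CK} states that a solution of the Helmholtz equation outside a ball vanishes if its $L^2$ norm on the sphere $\{|x|=t\}$ tends to zero as $t\to\infty$. So $S=0$ near infinity. As $S$ is analytic in the connected set $\RR^3\setminus K$, it is supported in $K$. A compactly supported distribution annihilates any smooth function that vanishes to infinite order on its support \cite[Theorem~2.3.3]{Hormander}. Therefore
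\[
\langle T,W\rangle=\langle(\De+\la^2)S,W\rangle=\langle S,(\De+\la^2)W\rangle=0\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{T.approx}
For small $\ep$ and $\mu\in I$ there are fields $u=u_{\ep,\mu}$ on $\RR^3$, with $\curl u=(\mu/\ep)\,u$, that form an admissible family in each of the tubes $\cT_\ep(\ga_1),\dots,\cT_\ep(\ga_N)$. Each of them satisfies $|D^ju(x)|<C_j/|x|$, with constants depending on the field.
\end{theorem}

\begin{proof}
Let $\la:=\mu/\ep\geq1$, and let $K$ be the union of the closed tubes. For small $\ep$ its complement is connected. Fix $k$ and put $M:=2k+4$. For each curve, extend the functions $v_n$, $w_n$ and $f_{M+1}$ smoothly to $\es\times\RR^2\times I$, with support in $\{|y|<2\}$. Then $U_M$ and the right-hand side of~\eqref{error}, summed over the $N$ curves, define smooth fields $U$ and $F$ on $\RR^3$. They are supported in a fixed ball and satisfy
\[
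\curl U-\la U=F\ \text{ on }K\,,\qquad\|F\|_{C^j(\RR^3)}\leq C_j\,\ep^{M-j}\,.
\]
As $K$ is the closure of its interior, identities on $K$ may be differentiated. In particular $\Div U=-\la^{-1}\Div F$ on $K$, and so $(\De+\la^2)U$ agrees on $K$, to infinite order, with
\[
\tilde F:=-\la^{-1}\nabla\Div F-\curl F-\la F\,.
\]
This field satisfies $\|\tilde F\|_{C^{k+2}(\RR^3)}\leq C\ep^{M-k-3}=C\ep^{k+1}$.

Let $G:=\operatorname{Re}G_+$. Since $|G(x)|\leq1/(4\pi|x|)$ for every $\la$, we also have $\|G*\tilde F\|_{C^{k+2}(K)}\leq C\ep^{k+1}$. Lemma~\ref{L.Runge} applies to the Cartesian components of $U-G*\tilde F$. It gives a field $H$ with components in $\cH$ such that
\[
\|H-U\|_{C^{k+2}(K)}\leq C\ep^{k+1}\,.
\]
Following \cite[Section~8]{EP}, we project onto Beltrami fields with the operator
\[
Q:=\frac{\curl\,(\curl+\la)}{2\la^2}\,.
\]
The field $u^{(k)}:=QH$ has the required decay, and
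\[
2\la^2(\curl-\la)u^{(k)}=\curl\,(\curl^2-\la^2)H=\curl\nabla\Div H=0\,.
\]
Moreover, on $K$ we have
\[
u^{(k)}-U=Q(H-U)+\frac{(\curl+2\la)F}{2\la^2}\,,
\]
so $\|u^{(k)}-U\|_{C^k(K)}\leq C\ep^{k+1}$.

The parametrization of each tube and its frame have derivatives bounded uniformly in $\ep$, so the same estimate holds for the components in the coordinates $(s,y)$. Hence there is a sequence $\ep_k\downarrow0$ such that, in each tube,
\[
\|u^{(k)}-U_j\|_{C^k(\es\times\DD)}\leq C_k\,\ep^{j+1}\leq\ep^j\qquad\text{for }j\leq k,\ \ep\leq\ep_k,\ \mu\in I\,.
\]
Set $u:=u^{(k)}$ for $\ep_{k+1}<\ep\leq\ep_k$. Then $u=U_{j+1}+\cO(\ep^{j+1})=U_j+\cO(\ep^{j+1})$ for every $j$.
\end{proof}

\section{Proof of the main theorem}\label{S.main}

We may assume that $\de$ is so small that any smooth map with $\|\Phi-\id\|_{C^1(\RR^3)}<\de$ is a diffeomorphism. Fix $d>0$ such that the $\cT_d(\ga_i)$ are disjoint tubular neighborhoods, and a function $\chi\in C^\infty_c((-1,1))$ equal to $1$ near $0$. Choose the interval $I$ so that
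\[
C_0\max_I|\be|<\de/2\,,
\]
where $C_0$ is the constant in~\eqref{Z1} below, which depends only on $m$, $d$, $\chi$ and the curves.

Next we choose $\mu$. Let $\ell_i$ and $\tau_i$ be the constants associated with $\ga_i$ in Section~\ref{S.tubes}. As $\ep\to0$, the proportion of values $\mu\in I$ for which
\[
\dist\Big(\Big(\frac\mu{2\ep}-\tau_i\Big)\ell_i,\ \pi\ZZ\Big)<\frac1N
\]
tends to $2/(\pi N)<1/N$. So for every small $\ep$ there is some $\mu\in I$ that satisfies the hypothesis of Proposition~\ref{P.core}, with $a=1/N$, for all the curves at once. Let $u=u_{\ep,\mu}$ be the Beltrami field of Theorem~\ref{T.approx}.

It remains to define $\Phi$. Let $\nu_*$ be a Lebesgue density point of $\cC$. For a given curve $\ga=\ga_i$, take $\zeta_{\nu_*}$ from Theorem~\ref{T.KAM} and $z$ from Proposition~\ref{P.core}. Regarding $z$ and $e_r$ as normal vectors, define two fields supported in $\cT_d(\ga)$ by
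\begin{align*}
Z_1&:=\chi\big(\dist(x,\ga)/d\big)\,\big(\ep^2-\dist(x,\ga)^2\big)\,z(s)\,,\\
Z_2&:=-\ep^{m+1}\,\chi(2r-2)\,\zeta_{\nu_*}(s,\te)\,e_r\,.
\end{align*}
The functions $s$ and $\dist(x,\ga)^2$ are smooth in $\cT_d(\ga)$ and independent of $\ep$. Hence Proposition~\ref{P.core} gives
\begin{equation}\label{Z1}
\|Z_1\|_{C^m(\RR^3)}\leq C_0|\be|+C\ep\,,
\end{equation}
where only $C$ depends on $I$. In $Z_2$ each Euclidean derivative costs at most a factor $C/\ep$, so $\|Z_2\|_{C^m(\RR^3)}\leq C\ep$.

Let $\Phi:=\id+Z_1+Z_2$ in each $\cT_d(\ga_i)$, and $\Phi:=\id$ elsewhere. For small $\ep$ we have $\|\Phi-\id\|_{C^m(\RR^3)}<\de$, so $\Phi$ is a diffeomorphism.

On $\ga_i$ we have $Z_1=\ep^2z$ and $Z_2=0$. Thus $\Phi(\ga_i)$ is the periodic trajectory $y=\ep z(s)$, which proves~(iv). On $\pd\cT_\ep(\ga_i)$ we have $Z_1=0$, so $\Phi$ maps this torus onto the invariant torus $\Si_{\nu_*}$. Therefore $\Phi[\cT_\ep(\ga_i)]$, which is the bounded region enclosed by $\Si_{\nu_*}$, is a vortex tube. It contains the tori $\Si_\nu$ with $\nu\in\cC$ and $\nu>\nu_*$. These converge to $\Si_{\nu_*}$ as $\nu\to\nu_*$, and $\cC\cap(\nu_*,\nu_*+t)$ has positive measure for every $t>0$. Properties (i)--(iii) now follow from Theorem~\ref{T.KAM}, and Theorem~\ref{T.main} is proved.\qed

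\begin{remark}
The stability properties noted in~\cite{EP} also hold here. The boundary of each vortex tube is accumulated on both sides by invariant tori, so it is Lyapunov stable. The core is elliptic: its monodromy has determinant one and, by~\eqref{xi}, differs by $\cO(\ep)$ from the rotation of angle $\Om\ell$. Finally, Section~\ref{S.KAM} uses only finitely many of the bounds that define admissibility, so the whole structure persists under smooth divergence-free perturbations of $u$ that are small in a high enough $C^k$ norm.
\end{remark}

\begin{remark}
The fields obtained here differ from those of~\cite{EP}, and two by-products of that paper, which are not part of its main theorem, are not recovered. We say nothing about harmonic fields or small $\la$ in the given tubes. Also, since $\la\ep$ must lie in $I$, we do not treat the variant with tubes of unrelated thicknesses mentioned in \cite[Remark~9.1]{EP}.
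\end{remark}

\end{document}
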